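# A short proof of the classification of tight regular polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham and Pellicer determined the types $\{p,q\}$ of tight regular polyhedra and showed that the polyhedron is unique when $p$ or $q$ is odd. We give a short, elementary, computer-free proof. The key point is that in the non-orientable case with $q$ odd, every vertex is fixed by one of two involutions, and each of these fixes only two vertices. The same method also gives the complete list of automorphism groups.

## 1. Introduction

A regular abstract polyhedron of type $\{p,q\}$, where $2\le p,q<\infty$, has at least $2pq$ flags. It is *tight* if it has exactly $2pq$.

**Theorem 1** (Cunningham–Pellicer [5, Theorem 1.1]). *There is a tight regular polyhedron of type $\{p,q\}$ if and only if one of the following holds:*

1. *$p$ and $q$ are both even;*
2. *$p$ is odd and $q$ is an even divisor of $2p$;*
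3. *$q$ is odd and $p$ is an even divisor of $2q$;*
4. *$p=4$ and $q$ is an odd multiple of $3$;*
5. *$q=4$ and $p$ is an odd multiple of $3$.*

*In cases 2–5 the polyhedron is unique up to isomorphism. It is orientable in cases 2 and 3, and non-orientable in cases 4 and 5.*

**Previous work.** Existence in case 1 is due to Conder [1] and Cunningham [4]. Conder and Cunningham [2] settled the orientable part of the theorem, using a result on regular Cayley maps for cyclic groups (see [3]).

Cunningham and Pellicer [5] completed the proof by classifying all tight non-orientable regular polyhedra. They reduce to a four-parameter family of presentations and determine the parameters through a chain of lemmas. Their argument uses GAP twice (Theorem 3.6 and Lemma 5.9) and a computer census to exclude two types (Theorem 5.8). I know of no other proof. The recent paper [6] still quotes the result from [2] and [5].

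**What is new.** Sections 3 and 4 prove all of Theorem 1 from two short lemmas and a count of fixed vertices. The proof needs no Cayley maps, parametrised presentations or computation. The only result quoted is the standard correspondence between regular polyhedra and their groups.

Lemma 2 extends a calculation made for one particular word in [5, Proposition 3.2]. The new idea is to make that calculation at every vertex and read it as a statement about fixed points.

The paper [5] also lists the polyhedra with $p$ and $q$ both even. Section 5, which is not needed for Theorem 1, derives this list from the same two lemmas. In the orientable case it replaces the procedure of [5, Section 4] by explicit divisibility conditions.

## 2. Setting

We use the standard correspondence [7, Section 2E]. A regular polyhedron of type $\{p,q\}$ is the same as a group $G$ with generating involutions $a,b,c$ such that
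$$ac=ca,\qquad \langle a,b\rangle\cap\langle b,c\rangle=\langle b\rangle,$$
and $ab$, $bc$ have orders $p$, $q$. Isomorphisms must match the generators. The number of flags is $|G|$, and duality exchanges $a$ and $c$. The polyhedron is non-orientable exactly when $\langle ab,bc\rangle=G$, that is, when some relation in $a,b,c$ has odd length.

Write $g^h=h^{-1}gh$, and put
$$x=ab,\quad y=bc,\quad d=ac,\quad t=x^2,$$
$$X=\langle x\rangle,\quad Y=\langle y\rangle,\quad C=\langle b,c\rangle=Y\cup bY.$$
All elements of $Xb$ and $bY$ are involutions. We allow dihedral groups of orders $2$ and $4$.

The intersection condition is equivalent to $X\cap C=1$. Hence $|XC|=2pq$, and tightness means $G=XC$.

Assume that $G$ is tight. Its *vertices* are the cosets $x^kC$, which we label by $k\in\mathbb Z_p$. The group acts on them by left multiplication. Since $a=xb$,
$$x(k)=k+1,\qquad b(k)=-k,\qquad a(k)=1-k.$$
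The element $c$ fixes $0$ and $1=a(0)$, while $d$ exchanges them.

Let $X^+$ and $X^-$ be the subgroups of elements of $X$ that $c$ centralises and inverts, respectively. Both are normalised by $a,b,c$, so they are normal in $G$. Whenever $\langle x^\ell\rangle$ is normal, with $\ell\mid p$, the group $G$ permutes its orbits on the vertices. These orbits are the residue classes modulo $\ell$.

## 3. Two lemmas

For each vertex $k$ there is a unique $\gamma\in C$ with
$$cx^k=x^{c(k)}\gamma .$$
Call $k$ *twisted* if $\gamma\in Y$. If some vertex is twisted, then $c\in\langle x,y\rangle$, so $G$ is non-orientable.

**Lemma 2.** *If $k$ is untwisted, then $x^{k-c(k)}\in X^-$. If $k$ is twisted, then $x^{k-d(k)}\in X^+$.*

*Proof.* Put $l=c(k)$, so that $d(k)=1-l$.

If $k$ is untwisted, then $\gamma=x^{-l}cx^k$ is an involution. So is its conjugate $cx^{k-l}$, and hence $c$ inverts $x^{k-l}$.

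If $k$ is twisted, then $b\gamma=(bx^{-l})(cx^k)$ is an involution. So is its conjugate
$$(cx^k)(bx^{-l})=c\cdot x^{k+l-1}a.$$
Hence $c$ commutes with the involution $x^{k+l-1}a$. It also commutes with $a$, so it commutes with $x^{k+l-1}$. ∎

**Lemma 3.** *Suppose that $p=4$ and that the vertex $2$ is twisted and fixed by $d$. Then $t^c=ats$, where $s\in Y$ is central in $G$ and $s^2=1$.*

*Proof.* We have $c(2)=a(2)=-1$, so $ct\in x^{-1}Y$. Thus $tact\in x^3bx^{-1}Y=bY$, and $s:=ctact$ lies in $Y$.

The involutions $c$ and $t$ commute with $a$. So $s=a(ct)^2$ is centralised by $a$ and inverted by $t$. But $b$ inverts $s\in Y$, so $t=abab$ also centralises $s$. Hence $s^2=1$, and $s$ commutes with $a,b,c$. Finally, $t^c=ast=ats$. ∎

## 4. Proof of Theorem 1

Suppose first that $p$ and $q$ are even. Take dihedral groups $\langle a,a'\rangle$ and $\langle c,c'\rangle$ of orders $p$ and $q$, generated by involutions. Form
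$$\bigl(\langle a,a'\rangle\times\langle c,c'\rangle\bigr)\rtimes\langle b\rangle,$$
where the involution $b$ exchanges $a$ with $a'$ and $c$ with $c'$. This group has order $2pq$. Its subgroups $\langle a,b\rangle$ and $\langle b,c\rangle$ have orders $2p$ and $2q$ and meet in $\langle b\rangle$. This gives case 1.

By duality, it remains to treat odd $q$. Let $G$ be tight with $q$ odd.

**Step 1. An involution that fixes a vertex fixes exactly two.**

Since $\langle a,c\rangle$ has order $4$ and $|G|=2pq$, the number $p$ is even. So $b$ fixes exactly two vertices, $0$ and $p/2$. An involution that fixes a vertex is conjugate into $C$. As $q$ is odd, every involution of $C$ is conjugate to $b$.

**Step 2. One of the following holds:**
$$\text{(O)}\quad t^c=t^{-1};\qquad\qquad \text{(N)}\quad p=4\ \text{ and }\ t^c=at.$$

Suppose that no vertex is twisted, and write $X^-=\langle x^\ell\rangle$ with $\ell\mid p$. By Lemma 2, $c$ fixes every residue class modulo $\ell$. So does its conjugate $b$. Thus $1\equiv-1\pmod\ell$, so $t\in X^-$. This is (O).

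Now suppose that some vertex is twisted, so that $G=\langle x,y\rangle$. If $x^k$ commutes with $c$, then $c$ fixes $k$, so $k\in\{0,1\}$ by Step 1. But $x=ab$ does not commute with $c$, because $b$ does not. Hence $X^+=1$. Elements of $X^-$ commute with $x$ and with $y=bc$, so they are central. Hence $X^-\le X^+=1$.

Lemma 2 now says that *$c$ fixes every untwisted vertex and $d$ fixes every twisted vertex*. By Step 1, $p\le4$. There is a twisted vertex, and it is neither $0$ nor $1$, so $p=4$. The vertex $2$ is not fixed by $c$, so it is twisted and fixed by $d$. Lemma 3 applies, with $s=1$ because $|Y|$ is odd. This is (N).

**Step 3. Uniqueness and existence.**

The subgroup $D=\langle a,t\rangle$ is dihedral of order $p$, and
$$a^b=at,\qquad t^b=t^{-1},\qquad a^c=a,\qquad t^c=\begin{cases}t^{-1}&\text{in (O)},\\ at&\text{in (N)}.\end{cases}\tag{1}$$
So $D$ is normal and $G=DC$. Comparing orders gives $G=D\rtimes C$. Thus each of (O) and (N) allows at most one polyhedron of a given type.

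Conversely, take abstract dihedral groups $D$ and $C$ of orders $p$ and $2q$. In either case, (1) assigns to $b$ and $c$ automorphisms of $D$ whose squares are trivial. These define an action of $C$ exactly when $y^q$ acts trivially.

- In (O), $t^y=t$ and $a^y=at^{-1}$. The condition is $p/2\mid q$, which is case 3.
- In (N), $y$ permutes $a,t,at$ cyclically. The condition is $3\mid q$, which is case 4.

When the condition holds, $D\rtimes C$ has order $2pq$ and satisfies $(ab)^2=t$. Its subgroup $\langle a,b\rangle=D\langle b\rangle$ has order $2p$ and meets $C$ in $\langle b\rangle$. So it is the group of a tight regular polyhedron of type $\{p,q\}$.

In (O) all defining relations have even length in $a,b,c$, so the polyhedron is orientable. In (N) the relation $t^c=at$ has odd length, so it is non-orientable. Finally, cases 3 and 4 are disjoint because $4\nmid 2q$. This proves Theorem 1. ∎

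## 5. Supplement: the polyhedra with $p$ and $q$ even

Step 3 describes the groups when $p$ or $q$ is odd. We now find the remaining ones. Let $[p,q]$ denote the Coxeter group
$$\langle a,b,c\mid a^2=b^2=c^2=(ac)^2=(ab)^p=(bc)^q=1\rangle.$$

**Theorem 4** (cf. [5, Sections 4 and 5]). *Let $p=2m$ and $q=2n$.*

**(a)** *The tight orientable regular polyhedra of type $\{p,q\}$ correspond bijectively to the pairs $(\mu,\nu)$ with $0\le\mu<m$ and $0\le\nu<n$ such that*
$$m\ \text{ divides }\ \mu(\mu-2),\ \mu\nu,\ \mu n;\qquad n\ \text{ divides }\ \nu(\nu+2),\ \mu\nu,\ \nu m.\tag{2}$$
*The group is $[p,q]$ with the added relation $y^{-1}x=x^{2\mu-1}y^{2\nu+1}$.*

**(b)** *Up to duality, the non-orientable ones are:*

- *two of type $\{4,q\}$ for each multiple $q$ of $6$;*
- *one of type $\{4r,q\}$ for each odd $r>1$ and each odd multiple $q$ of $6$.*

*Writing $p=4r$, the group is $[p,q]$ with the added relations*
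$$x^s=x^\lambda,\qquad t^c=x^hbs.\tag{3}$$
*Here $(\lambda,h)\equiv(1,3)\pmod4$ and $(\lambda,h)\equiv(-1,2)\pmod r$. Also $s=y^n$ if $r>1$, while $s\in\{1,y^n\}$ if $r=1$.*

*Proof.* Let $G$ be tight. For any $k,l$ we can write
$$y^{-l}x^k=x^ib^\varepsilon y^j$$
with a unique $\varepsilon\in\{0,1\}$. We use two remarks about this relation.

First, $y^{-1}x^k=cx^{-k}b$. So when $l=1$ we have $c(-k)=i$, and $-k$ is twisted exactly when $\varepsilon=1$.

Second, the map $g\mapsto bg^{-1}b$ reverses words in $x,b,y$, as observed in [5, Proposition 3.1]. The dual has rotations $\hat x=y^{-1}$ and $\hat y=x^{-1}$, so the reversed relation reads
$$\hat y^{-k}\hat x^{l}=\hat x^{-j}b^\varepsilon\hat y^{-i}.\tag{4}$$

From now on, fix $i,j,\varepsilon$ with $y^{-1}x=x^ib^\varepsilon y^j$.

### The case $\varepsilon=0$

Put $u=x^{i+1}$, $v=y^{j-1}$, $z=uv$ and $w=y^2$. Apply Lemma 2 at the vertex $-1$ of $G$ and of its dual. It shows that $c$ inverts $u$ and $a$ inverts $v$. So each of $a,b,c$ inverts both $u$ and $v$, and these two elements commute with $x$ and $y$. Therefore $y^{-1}x=x^{-1}yz$, that is, $z=(y^{-1}x)^2$.

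Being a square, $z$ is an even permutation of the vertices. The normal subgroup $\langle v\rangle\le C$ fixes every vertex, and the $p$-cycle $x$ is an odd permutation. Hence $u=t^\mu$ with $0\le\mu<m$. Dually, $v=w^\nu$ with $0\le\nu<n$.

We have $y^{-1}x=dt$ and $(y^{-1}x)^b=wd$. Squaring gives $z=t^dt$ and $z^{-1}=ww^d$. Thus
$$t^a=t^{-1},\qquad w^a=wz,\qquad t^c=tz^{-1},\qquad w^c=w^{-1}.\tag{5}$$
In particular $t^y=t^{-1}z$, so $t^w=t$. Therefore $M=\langle t,w\rangle\cong\mathbb Z_m\times\mathbb Z_n$.

The elements $t^c$ and $w^a$ have orders $m$ and $n$. Also $c$ inverts $t^\mu$ and $a$ inverts $w^\nu$. By (5), these facts give
$$z^m=z^n=1,\qquad z^\mu=t^{2\mu},\qquad z^\nu=w^{-2\nu}.$$
Since $z=t^\mu w^\nu$, these equations are exactly (2).

Conversely, assume (2). Take $M=\langle t\rangle\times\langle w\rangle\cong\mathbb Z_m\times\mathbb Z_n$ and put $z=t^\mu w^\nu$. Then (5) defines two endomorphisms of $M$ that invert $z$. It follows that they commute and square to the identity. So we can form $M\rtimes\langle a,c\rangle$, where $\langle a,c\rangle$ is a Klein four-group.

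The involutions $at$ and $wc$ act on $M$ as $a$ and $c$ do. They commute, since both of their products equal $t^{-1}wz\,ac$. Hence there is an automorphism that inverts $M$, exchanges $a$ with $at$, and exchanges $c$ with $wc$. Adjoin an involution $b$ acting in this way.

The resulting group $G_{\mu,\nu}$ has order $8mn=2pq$, and
$$x^2=t,\qquad y^2=w,\qquad G_{\mu,\nu}/M\cong\mathbb Z_2^3.$$
The subgroups $\langle a,b\rangle=\langle t\rangle\{1,a,b,ab\}$ and $\langle b,c\rangle=\langle w\rangle\{1,b,c,bc\}$ meet in $\langle b\rangle$. So we obtain a tight orientable polyhedron of type $\{p,q\}$. It has $\varepsilon=0$, and its pair $(\mu,\nu)$ is recovered from $z=(t^c)^{-1}t$.

All defining relations of $G_{\mu,\nu}$ follow, by the calculations above, from those of $[p,q]$ and $y^{-1}x=x^{2\mu-1}y^{2\nu+1}$. This gives the stated presentation. Comparing orders shows that the original group $G$ is $G_{\mu,\nu}$.

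### The case $\varepsilon=1$

Now $-1$ is twisted, so $G$ is non-orientable. Let $Y^+$ be the centraliser of $a$ in $Y$. It is normal in $G$ and fixes every vertex. Lemma 2 and its dual give $x^{i-2}\in X^+$ and $y^{j+2}\in Y^+$. Hence
$$y^{-1}x\equiv x^2by^{-2}\pmod{X^+Y^+}.\tag{6}$$

It follows that $y^{-2}x\equiv(y^{-1}x^2)by^{-2}$. Both $XY$ and $XbY$ are unions of cosets of $X^+Y^+$, so one of $y^{-2}x$ and $y^{-1}x^2$ lies in $XbY$ (compare [5, Lemma 3.4]). By (4), after dualising if necessary, we may assume that it is $y^{-1}x^2$. Then both $-1$ and $-2$ are twisted.

Write $X^+=\langle x^\ell\rangle$ with $\ell\mid p$. By Lemma 2, $y^{-1}=cb$ maps $1\mapsto2\mapsto3$ modulo $\ell$. Applying both sides of (6) to the class of $1$ gives $3\equiv-1\pmod\ell$. Also $t\notin X^+$, since $-2$ is twisted. So $\ell=4$.

The quotient $G/X^+$ is tight of type $\{4,q\}$, and $C$ embeds in it. Its vertex $2=-2$ is twisted and fixed by $d$. Lemma 3 therefore gives (3), for some $s\in\{1,y^n\}$ and some $(\lambda,h)\equiv(1,3)\pmod 4$. Modulo $X^+\langle s\rangle$, the element $y$ permutes the three distinct elements $a,t,at$ cyclically. Hence $3\mid q$.

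The element $s$ commutes with $b$ and $c$. It inverts $t^c=(x^hb)s$, so it inverts $t$. Thus $p$ divides $2\lambda+2$, which is $4$ modulo $8$. So $p=4r$ with $r$ odd, and $\lambda\equiv-1\pmod r$. Next,
$$x^4=(t^c)^2=(x^hbs)^2=x^{h(1-\lambda)},$$
which gives $h\equiv2\pmod r$. Both $s$ and $y$ invert $x^4$, which has odd order $r$. If $r>1$, this forces $s=y^n$ with $n$ odd.

In the group obtained by adding (3) to $[p,q]$, the element $s$ normalises $D=\langle a,t\rangle$, and $D\langle s\rangle$ is normal. That group therefore equals $DC$ and has order at most $2pq$, so it is $G$. Hence $p$, $q$ and the choice of $s$ determine the polyhedron. No type listed in (b) is dual to a listed type, since that would require $12\mid p$ and $12\mid q$.

It remains to construct these polyhedra. Construction (N) in Step 3 works for every multiple $q$ of $3$. Call the resulting group $H_q$.

*Type $\{4,q\}$ with $6\mid q$.* The group $H_q$ gives $s=1$. In it, $y^n$ is a central involution. Replace $a$ by $ay^n$. This changes neither the group generated nor $t$. It also preserves $X\cap C=1$, because $t$ is the only involution of the new $X$. The relation $t^c=at$ becomes $t^c=aty^n$, which still has odd length. This gives a second, non-isomorphic, non-orientable polyhedron.

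*Type $\{4r,2n\}$ with $r>1$ and $n$ odd, and $3\mid n$.* Let involutions $\alpha,\beta$ generate a dihedral group $E$ of order $2r$. In $H_n\times E$, which has order $16rn=2pq$, take the involutions
$$(a,\alpha),\qquad(b,\beta),\qquad(c,1).$$
The rotations $(x,\alpha\beta)$ and $(y,\beta)$ have orders $4r$ and $2n$. The condition $X\cap C=1$ holds because it holds in both projections. The group generated by the rotations projects onto $H_n$. It also contains $(x,\alpha\beta)^4$ and $(y,\beta)^n$, which generate $1\times E$. So it is all of $H_n\times E$, and the polyhedron is tight and non-orientable. ∎

For example, for type $\{48,32\}$ the solutions of (2) are $\mu=0$ with $\nu\in\{0,6,8,14\}$, and $\mu\in\{6,12,18\}$ with $\nu\in\{0,8\}$. These give the ten groups listed in [5, Section 4.2].
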